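\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\R^3$, with $V$ real-valued and $(1+|x|)V\in L^1$. With no assumption on the spectrum of $H$, we prove that the wave operators are bounded on $L^p(\R^3)$ for $1<p<3$, and we give a necessary and sufficient condition at zero energy for boundedness when $3\le p<\infty$. In particular the whole range $1<p<\infty$ holds when zero is regular, even if $H$ has embedded eigenvalues. The hypothesis allows $|V(x)|\les(1+|x|)^{-\beta}$ with any $\beta>4$, and the result is false for every $1<\beta<4$.
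\end{abstract}

\title[Fourth order wave operators with critical decay]{Wave operators for fourth order Schr\"odinger operators with critical decay and embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study the pair $H_0=\Delta^2$, $H=\Delta^2+V$ on $L^2(\R^3)$, where $V$ is real-valued and
\begin{equation}\label{eq:V}
\int_{\R^3}\la x\ra|V(x)|\,dx<\infty,\qquad \la x\ra=(1+|x|^2)^{1/2}.
\end{equation}
This decay is critical, in the sense that $\int|x||V|\,dx$ is invariant under the natural scaling $V\mapsto s^4V(s\,\cdot)$. The operator $|V|^{1/2}(H_0+1)^{-1/2}$ is Hilbert--Schmidt. Hence $H$ is defined as a form sum on $H^2(\R^3)$, and the resolvents of $H$ and $H_0$ differ by a trace class operator. By the Kuroda--Birman theorem, \cite{RS3}, the wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
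$$
exist and are complete. They satisfy $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$ for Borel functions $f$, so $L^p$ bounds for $W_\pm$ transfer Fourier multiplier estimates to $H$. For example, boundedness on $L^p$ with $p\geq2$ gives
$$
\|e^{-itH}P_{ac}(H)\|_{L^{p'}\to L^p}\les|t|^{-\frac34+\frac3{2p}}.
$$
Zero energy is called regular if $H\psi=0$ has no bounded distributional solution other than $\psi=0$. Our main result decides the $L^p$ boundedness of $W_\pm$ for every $1<p<\infty$ and every potential satisfying \eqref{eq:V}.

\begin{theorem}\label{thm:main}
Let $V$ be real-valued with $\la x\ra V\in L^1(\R^3)$.
\begin{enumerate}
\item[(i)] The wave operators $W_\pm$ are bounded on $L^p(\R^3)$ for all $1<p<3$.
\item[(ii)] Let $3\le p<\infty$. Then $W_\pm$ are bounded on $L^p(\R^3)$ if and only if every bounded solution of $H\psi=0$ that tends to zero at infinity satisfies $|\psi(x)|\les\la x\ra^{-3}$.
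\end{enumerate}
In particular, if zero is regular then $W_\pm$ are bounded on $L^p(\R^3)$ for all $1<p<\infty$.
\end{theorem}

Positive eigenvalues are allowed, and $V$ need not be locally bounded. The theorem applies whenever $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>4$. This exponent cannot be lowered, even under the usual spectral assumptions.

\begin{theorem}\label{thm:sharp}
Let $V(x)=\la x\ra^{-\beta}$ with $1<\beta<4$. Then $H$ has no eigenvalues and zero is regular, but $W_\pm$ are unbounded on $L^p(\R^3)$ for every $p\in[1,\infty]$ other than $p=2$.
\end{theorem}

Consequently the weight in \eqref{eq:V} cannot be replaced by $\la x\ra^s$ for any $s<1$. We do not decide what happens under the borderline pointwise bound $|V(x)|\les\la x\ra^{-4}$.

The $L^p$ theory of wave operators for $-\Delta+V$ goes back to Yajima, \cite{Yaj95}; see \cite{DF,BS} for results under weak decay assumptions in dimensions one and three. The first higher order result is due to Goldberg and Green, \cite{GG}. They proved that $W_\pm$ are bounded on $L^p(\R^3)$, $1<p<\infty$, if $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>9$, zero is regular, and $H$ has no embedded eigenvalues. Mizutani, Wan and Yao showed in \cite{MWY1} that the endpoints $p=1,\infty$ fail in general, and proved a weak $(1,1)$ bound for $\beta>11$. In \cite{MWY2} they treated zero energy resonances of the first, second and third kind, assuming $\beta>13$, $\beta>21$ and $\beta>25$ respectively. The dichotomy at $p=3$ in Theorem~\ref{thm:main} was discovered there for those potentials, and is stated in terms of the moments of $V\psi$ (compare Lemma~\ref{lem:zero} below). Cheng, Soffer, Wu and Yao, \cite{CSWY1}, treat $(-\Delta)^m+V$ in low odd dimensions. In the present setting they require $\beta>9,13,17,21$ in the regular case and the three resonant cases. Other orders and dimensions are studied in \cite{EG,GY,CSWY2}. For the failure of $L^p$ bounds for modified wave operators, see Hoshiya and Taira, \cite{HT}.

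All of these higher order results assume that $H$ has no positive eigenvalues. This is a real restriction, because such eigenvalues occur for some $V\in C_c^\infty$, \cite[Section~7.1]{FSWY}. Theorem~\ref{thm:main} removes that assumption, and replaces all of the decay conditions above by the single condition \eqref{eq:V}.

We write $W_\pm$ as a superposition of translates of a few model operators, composed with Fourier multipliers. This strategy comes from \cite{Yaj2d,GY,MWY2}. Galtbayar and Yajima, \cite{GY}, also sum the Born series by viewing the free resolvent kernel as a multiplier in the spectral parameter. The new point at low energy is that we never differentiate the perturbed resolvent in that parameter. Instead we solve the Lippmann--Schwinger equation, including its finite dimensional degenerate part, inside an algebra of germs of $L^p$ multipliers. Inversion in Banach algebras is a known route to critical conditions for $-\Delta+V$, see \cite{DF,BG}. At a positive eigenvalue we show that the eigenfunctions decay rapidly, by an $L^1$ version of Agmon's bootstrap, \cite{Agmon}. We then add the eigenprojection to $H$, a device used in \cite{AHS}, which leaves $W_\pm$ unchanged.

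Section~\ref{sec:prelim} sets up the stationary formula, the multiplier algebras and the model operators. Section~\ref{sec:low} treats energies near zero. Section~\ref{sec:high} treats all other energies and finishes the proof of Theorem~\ref{thm:main}. The threshold expansion used in Section~\ref{sec:low} is proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $D=-i\nabla$ and $e_\xi(x)=e^{ix\cdot\xi}$. Whenever a frequency $\xi$ is present,
$$
\lambda=|\xi|,\qquad\omega=\xi/|\xi|.
$$
Let $L^1_k=\{h:\la x\ra^kh\in L^1\}$ and $\cD=\{f:\hat f\in C_c^\infty(\R^3\setminus\{0\})\}$. The space $\cD$ is dense in $L^2\cap L^p$ for $1<p<\infty$. Fix a smooth function $\chi$ equal to one on $[0,1]$ and to zero on $[2,\infty)$, and put $\widetilde\chi=1-\chi$. Since $W_+f=\overline{W_-\bar f}$, it is enough to study one of the two wave operators.

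The outgoing free resolvent $R(\lambda)=(\Delta^2-\lambda^4-i0)^{-1}$ is convolution with
\begin{equation}\label{eq:R}
R(\lambda,x)=\lambda^{-1}F(\lambda|x|),\qquad F(s)=\frac{e^{is}-e^{-s}}{8\pi s}.
\end{equation}
The same formula gives $(\Delta^2-\lambda^4)^{-1}$ for $0<\arg\lambda<\pi/2$. Let $\bF(x)=F(|x|)$, and let $G(x)=-|x|/8\pi$ be the fundamental solution of $\Delta^2$. For $\lambda>0$,
\begin{equation}\label{eq:E}
R(\lambda,x)=G(x)+\lambda^{-1}E(\lambda x),\qquad E(x):=\bF(x)-G(x)=\sum_{n\ge0}a_n|x|^n,
\end{equation}
where
\begin{equation}\label{eq:a}
a_0=\frac{1+i}{8\pi},\qquad a_2=\frac{1-i}{48\pi},\qquad a_4=\frac{1+i}{960\pi},\qquad a_1=a_3=0.
\end{equation}

We need the stationary formula for a slightly larger class of perturbations. Call $\cV=V+P$ an \emph{augmented potential} if $P$ is the orthogonal projection onto the span of finitely many (possibly no) real, continuous, rapidly decreasing functions. There is then $V^\sharp\in L^1_1$ such that
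\begin{equation}\label{eq:Vsharp}
|\cV u(z)|\le\la z\ra^jV^\sharp(z)\,\|\la\cdot\ra^{-j}u\|_\infty,\qquad j=0,1.
\end{equation}
We choose $V^\sharp$ so that this remains true when the kernel of $\cV$ is replaced by its absolute value.

\begin{lemma}\label{lem:stat}
Let $\cV$ be an augmented potential. Then $\cV R(\lambda)$ is compact on $L^1$ and norm continuous in $\lambda>0$. Suppose that $f\in\cD$ and that $I+\cV R(|\xi|)$ is invertible on $L^1$ for all $\xi\in\operatorname{supp}\hat f$. Put $g_\xi=(I+\cV R(\lambda))^{-1}\cV e_\xi$. Then the wave operator for $H_0+\cV$ satisfies
\begin{equation}\label{eq:stat}
W_-f(x)=f(x)-(2\pi)^{-3}\int_{\R^3}(R(\lambda)g_\xi)(x)\hat f(\xi)\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
The operator $R(\lambda)$ maps the unit ball of $L^1$ to a uniformly bounded and uniformly Lipschitz family. Compactness follows from the Arzel\`a--Ascoli theorem and dominated convergence. By \eqref{eq:R}, $R(\lambda):L^1\to L^\infty$ is norm continuous on $\{\lambda\neq0:0\le\arg\lambda\le\pi/4\}$.

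Let $H'=H_0+\cV$, and recall that $L^1\subset H^{-2}$. Duhamel's formula and Abel summation give, in the sense of distributions,
\begin{align*}
W_-f-f&=-i\lim_{\delta\searrow0}\int_{-\infty}^0e^{\delta t}e^{itH'}\cV e^{-itH_0}f\,dt\\
&=-(2\pi)^{-3}\lim_{\delta\searrow0}\int(H'-\lambda^4-i\delta)^{-1}\cV e_\xi\,\hat f(\xi)\,d\xi.
\end{align*}
Let $\mu=(\lambda^4+i\delta)^{1/4}$. For small $\delta$ the last resolvent equals $R(\mu)(I+\cV R(\mu))^{-1}$ on $L^1$. This converges as an operator from $L^1$ to $L^\infty$, uniformly on $\operatorname{supp}\hat f$.
\end{proof}

Fix $1<p<\infty$. Let $\cA$ be the Banach algebra of Fourier multipliers of $L^p(\R^3)$ that are continuous on $\R^3\setminus\{0\}$, with $\|m\|_\cA=\|m(D)\|_{p\to p}\ge\sup|m|$. The norm is dilation invariant, $\|e^{iy\cdot\xi}\|_\cA=1$, and the components of $\omega$ belong to $\cA$. By Fubini's theorem and duality,
$$
\Big\|\int m(\cdot,y)\,dy\Big\|_\cA\le\int\|m(\cdot,y)\|_\cA\,dy
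$$
for jointly measurable $m$. For $\eps>0$, let $\cA_\eps$ be the Banach algebra of restrictions of elements of $\cA$ to $\{0<|\xi|<\eps\}$, with the quotient norm $\|\cdot\|_\eps$. This norm dominates the supremum norm and does not increase as $\eps$ decreases. Mikhlin's theorem and the identity $e^{iy\cdot\xi}-1=i\lambda\int_0^1y\cdot\omega\,e^{ity\cdot\xi}\,dt$ give
\begin{equation}\label{eq:easy}
\|\lambda\|_\eps\les\eps,\qquad\|\lambda^{-1}(e^{iy\cdot\xi}-1)\|_\cA\les|y|,\qquad\|e^{iy\cdot\xi}-1\|_\eps\les\min(1,\eps|y|).
\end{equation}

\begin{lemma}\label{lem:mult}
Uniformly in $y\ne0$ and $\eps>0$, we have
\begin{gather}
\|\bF(\lambda y)\|_\cA\les1,\qquad\|\bF(\lambda y)-a_0\|_\eps\les\min(1,\eps|y|),\label{eq:Fmult}\\
\big\|(\partial^\alpha E)(\lambda y)-a_{|\alpha|}\partial^\alpha|y|^{|\alpha|}\big\|_\eps\les\min(1,\eps|y|),\qquad1\le|\alpha|\le5.\label{eq:Emult}
\end{gather}
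\end{lemma}

The function $a_{|\alpha|}\partial^\alpha|y|^{|\alpha|}$ is bounded. It is constant if $|\alpha|\le4$, and zero if $|\alpha|=1$ or $3$.

\begin{proof}
Suppose that $\Phi\in C^\infty([0,\infty))$, and that for $s\ge1$
$$
\Phi(s)=\sigma_0(s)+e^{is}\sigma_1(s),\qquad|\sigma_j^{(n)}(s)|\les_ns^{-j-n}.
$$
Then $\Phi(\lambda)\in\cA$. This is a case of the theorem of Miyachi and Peral, \cite{Miy,Per}, and it is elementary in three dimensions. Indeed, $m(\xi)=\sin\lambda/\lambda$ and its first partial derivatives are Fourier transforms of finite measures on the unit sphere. Hence $m$ and $\omega\cdot\nabla m=\cos\lambda/\lambda-m/\lambda$ lie in $\cA$, and $\Phi(\lambda)$ is a combination of these two functions and $1$ with Mikhlin multipliers as coefficients.

By dilation, $\|\Phi(r\lambda)\|_\cA\les1$ for all $r>0$. If $\eps r\le1$, the function $\chi(\lambda/\eps)(\Phi(r\lambda)-\Phi(0))$ satisfies Mikhlin's condition with constant $O(\eps r)$. Thus $\|\Phi(r\lambda)-\Phi(0)\|_\eps\les\min(1,\eps r)$.

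Taking $\Phi=F$ gives \eqref{eq:Fmult}. For \eqref{eq:Emult} take $\Phi(s)=(\partial^\alpha E)(s\nu)$, with $\nu=y/|y|$. By \eqref{eq:a}, the terms with $n<|\alpha|$ in the series \eqref{eq:E} are polynomials, and $\partial^\alpha$ annihilates them. So $\Phi$ is a power series in $s$, with the stated value at $s=0$. The behavior for $s\ge1$ follows by differentiating $8\pi E=|x|^{-1}e^{i|x|}-|x|^{-1}e^{-|x|}+|x|$. All bounds are uniform in $\nu$.
\end{proof}

The symbols in \eqref{eq:easy}--\eqref{eq:Emult} depend continuously on $y\neq0$ as elements of $\cA_\eps$, again by Mikhlin's theorem. We may therefore form their Bochner integrals.

The model operators are
$$
T_\alpha f(x)=(2\pi)^{-3}\int(\partial^\alpha\bF)(\lambda x)\hat f(\xi)\,d\xi,\qquad|\alpha|\le2.
$$
The reduction of $T_0$ to a weighted Hilbert transform in the next proof is taken from \cite{GG}.

\begin{lemma}\label{lem:model}
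For $f\in\cD$ we have $\|T_\alpha f\|_p\les\|f\|_p$ if $|\alpha|\le1$ and $1<p<\infty$, or if $|\alpha|=2$ and $1<p<3$.
\end{lemma}

\begin{proof}
Let $K_\Phi f(x)=(2\pi)^{-3}\int\Phi(\lambda|x|)\hat f(\xi)\,d\xi$. Replacing $f$ by its spherical mean leaves $K_\Phi f$ unchanged and does not increase $\|f\|_p$. To bound $K_\Phi$ we may thus assume that $f$ is radial, and then
$$
K_\Phi f(r)=\frac2\pi\int_0^\infty\lambda\Phi(\lambda r)\int_0^\infty\sin(\lambda t)\,tf(t)\,dt\,d\lambda.
$$
For $\Phi_\pm(s)=(e^{is}\pm e^{-s})/s$ this becomes
\begin{align*}
K_{\Phi_\pm}f(r)&=if(r)+\frac2{\pi r}\,\mathrm{p.v.}\!\int_0^\infty\Big(\frac t{t^2-r^2}\pm\frac t{t^2+r^2}\Big)tf(t)\,dt\\
&=if(r)+\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\Big(\frac tr\Big)^{\pm1}\frac{4t^3f(t)}{t^4-r^4}\,dt.
\end{align*}
Change variables to $\sigma=r^4$. The last operator is bounded on $L^p(r^2dr)$ if the Hilbert transform is bounded on $L^p(\R,|\sigma|^bd\sigma)$ with $b=(\mp p-1)/4$. This holds when $-1<b<p-1$, see \cite[Chapter~7]{Graf}. Hence $K_{\Phi_-}=8\pi T_0$ is bounded for $1<p<\infty$, and $K_{\Phi_+}$ is bounded for $1<p<3$.

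If $|\alpha|=2$, put $u=T_0|D|^{-2}f\in L^p$. Then $T_\alpha f=\partial^\alpha u$ and $8\pi\Delta u=-K_{\Phi_+}f$. The Calder\'on--Zygmund inequality $\|\partial^\alpha u\|_p\les\|\Delta u\|_p$ gives the claim.

If $|\alpha|=1$, then $|T_\alpha f|\le|K_{F'}f|$. We have $8\pi F'=i\Phi_-+\Phi_0$, where
$$
s\Phi_0(s)=(1+i)e^{-s}-\frac{e^{is}-e^{-s}}s\in L^2(0,\infty).
$$
By Parseval's identity, $K_{\Phi_0}f(r)=\frac2\pi\int_0^\infty k(t)\,tf(rt)\,dt$ for radial $f$, with
$$
k(t)=\int_0^\infty s\Phi_0(s)\sin(st)\,ds=\frac{(1+i)t}{1+t^2}+\arctan t-\frac\pi2\mathbf 1_{\{t>1\}}-\frac i2\log\Big|\frac{1+t}{1-t}\Big|.
$$
This function is locally integrable, is $O(t)$ at zero, and is $O(t^{-3})$ at infinity. Minkowski's inequality bounds the norm of $K_{\Phi_0}$ by $\int_0^\infty|k(t)|t^{1-3/p}\,dt<\infty$.
\end{proof}

\begin{corollary}\label{cor:sup}
Let $\alpha$ and $p$ be as in Lemma~\ref{lem:model}. Suppose that $m(\xi,y)$ is jointly measurable and $\|m(\cdot,y)\|_\cA\le M(y)$ with $M\in L^1$. Then for $f\in\cD$,
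$$
\Big\|\iint(\partial^\alpha\bF)(\lambda(x-y))\,m(\xi,y)\hat f(\xi)\,d\xi\,dy\Big\|_{L^p_x}\les\|M\|_1\|f\|_p.
$$
\end{corollary}

\begin{proof}
Lemma~\ref{lem:model} extends to all $f\in L^p$ with $\hat f\in C_c(\R^3\setminus\{0\})$, by mollifying $\hat f$ and using Fatou's lemma. The $\xi$ integral equals $(2\pi)^3[T_\alpha m(D,y)f](x-y)$. Now apply Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $k\geq1$, and suppose that the moments of $h\in L^1_k$ of order less than $k$ vanish. Then $h=\sum_{|\alpha|=k}\partial^\alpha h_\alpha$, where
$$
h_\alpha\in L^1,\qquad\int h_\alpha=\frac{(-1)^k}{\alpha!}\int x^\alpha h.
$$
Moreover $\int uh=(-1)^k\sum_{|\alpha|=k}\int(\partial^\alpha u)h_\alpha$ for every $u$ whose weak derivatives of order $k$ are bounded.
\end{lemma}

\begin{proof}
Put $h_\alpha(y)=\frac{(-1)^kk}{\alpha!}\int_0^1(1-t)^{k-1}t^{-3}(y/t)^\alpha h(y/t)\,dt$. For smooth $u$ the last identity is Taylor's formula at the origin, integrated against $h$. The general case follows by mollifying $u$.
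\end{proof}

\section{Low Energy}\label{sec:low}

We assume \eqref{eq:V} from here through Section~\ref{sec:exp}. For $1\le k\le4$ let
$$
\cN_k=\{\phi:\ \Delta^2\phi+V\phi=0,\ \ |\phi(x)|\les\la x\ra^{1-k}\}.
$$
These spaces decrease with $k$, and zero is regular exactly when $\cN_1=\{0\}$.

\begin{theorem}\label{thm:low}
Suppose that $1<p<3$, or that $1<p<\infty$ and $\cN_2=\cN_4$. Then $W_-\chi(|D|/\lambda_0)$ is bounded on $L^p(\R^3)$ for some $\lambda_0>0$. If $\cN_2\ne\cN_4$, then $W_-$ is unbounded on $L^p(\R^3)$ for all $3\le p<\infty$.
\end{theorem}

We first describe the spaces $\cN_k$. For rapidly decaying potentials this description is essentially that of \cite{EGT,MWY2}. At the critical rate of decay it rests on the following lemma.

\begin{lemma}\label{lem:boot}
Suppose that $u\ge0$ is bounded and
$$
u(x)\le\frac C{\la x\ra}+C\int\min\Big(1,\frac{\la w\ra}{\la x\ra}\Big)\la w\ra|V(w)|u(w)\,dw.
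$$
Then $u(x)\les\la x\ra^{-1}$.
\end{lemma}

\begin{proof}
Let $M_N=\sup_x\min(\la x\ra,N)u(x)<\infty$. Since $\min(\la x\ra,N)\min(1,\la w\ra/\la x\ra)\le\min(\la w\ra,N)$, for every $L>0$ we have
$$
M_N\le C+C\la L\ra\|u\|_\infty\|\la\cdot\ra V\|_1+CM_N\int_{|w|>L}\la w\ra|V(w)|\,dw.
$$
Choose $L$ so that the last term is at most $M_N/2$, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:zero}
Every $\phi\in\cN_1$ satisfies $\int V\phi=0$ and
\begin{equation}\label{eq:cphi}
\phi+G*(V\phi)=c_\phi
\end{equation}
for a constant $c_\phi$. If $\phi\in\cN_k$ with $1\le k\le3$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\phi\in\cN_{k+1}$;
\item[(b)] $\phi(x)=o(|x|^{1-k})$ as $|x|\to\infty$;
\item[(c)] $c_\phi=0$, and the moments of $V\phi$ of order $k$ vanish.
\end{enumerate}
In particular, if $\phi\in\cN_k$ with $1\le k\le4$, then $V\phi\in L^1_k$ and its moments of order less than $k$ vanish.
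\end{lemma}

\begin{proof}
The left side of \eqref{eq:cphi} is biharmonic and grows at most linearly, so it equals $c_\phi+b\cdot x$. It also equals $-\frac{|x|}{8\pi}\int V\phi+O(1)$. Hence $b=0$ and $\int V\phi=0$.

We proceed by induction on $k$. Let $\phi\in\cN_k$. Then $V\phi\in L^1_k$ by \eqref{eq:V}, and its moments of order less than $k$ vanish. The Taylor polynomial of degree $k$ of $w\mapsto|x-w|$ at $w=0$ has remainder $O(|w|^k|x|^{1-k}\min(1,|w|/|x|))$. This follows from Taylor's theorem when $|w|\le|x|/2$, and by estimating each term otherwise. Therefore
\begin{equation}\label{eq:asym}
\phi(x)=c_\phi-q(\partial)G(x)+O\Big(|x|^{1-k}\int\min\Big(1,\frac{|w|}{|x|}\Big)|w|^k|V\phi|(w)\,dw\Big),
\end{equation}
where $q(\partial)=\sum_{|\alpha|=k}\frac{(-1)^k}{\alpha!}\big(\int w^\alpha V\phi\big)\partial^\alpha$. The error term is $o(|x|^{1-k})$ by dominated convergence.

The function $q(\partial)G$ is homogeneous of degree $1-k$, and is odd if $k=1$. So (b) implies that $c_\phi=0$ and $q(\partial)G=0$ away from the origin. The distributional derivatives of $G$ of order at most three are locally integrable functions, so $q(\partial)G=0$ as a distribution. Applying $\Delta^2$ gives $q=0$, which is (c). If (c) holds, then \eqref{eq:asym} shows that Lemma~\ref{lem:boot} applies to $u=\la x\ra^{k-1}|\phi|$, and (a) follows. Clearly (a) implies (b).
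\end{proof}

For $\phi\in\cN_k$ we denote by $h^\phi_\alpha$, $|\alpha|=k$, the functions obtained by applying Lemma~\ref{lem:mom} to $V\phi$. The next proposition is the main step at low energy. Its proof is given in Section~\ref{sec:exp}.

\begin{prop}\label{prop:exp}
Let $1<p<\infty$. There is $\eps>0$ such that $I+VR(\lambda)$ is invertible on $L^1$ for $0<\lambda<\eps$, and $g_\xi=(I+VR(\lambda))^{-1}Ve_\xi$ has the form
\begin{equation}\label{eq:exp}
g_\xi=\lambda\tilde g_\xi+V\varphi_\xi+\lambda^{-1}V\tilde\varphi_\xi,\qquad0<|\xi|<\eps.
\end{equation}
Here $\tilde g\in L^1(\R^3;\cA_\eps)$, while $\varphi_\xi$ and $\tilde\varphi_\xi$ are finite linear combinations, with coefficients in $\cA_\eps$, of fixed elements of $\cN_1$ and $\cN_2$ respectively. The space $\cN_1$ is finite dimensional, and the following hold.
\begin{enumerate}
\item[(a)] If $\cN_2=\cN_4$, one may take $\tilde\varphi_\xi=0$.
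\item[(b)] If $\cN_2\ne\cN_4$, then $\tilde\varphi_{\lambda\omega}$ converges as $\lambda\to0$, uniformly in $\omega\in S^2$, to a limit $\tilde\varphi^0_\omega$ that is continuous in $\omega$ and not identically zero.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $\lambda_0=\eps/4$. Multiplication by $\chi(\lambda/\lambda_0)$ maps $\cA_\eps$ boundedly into $\cA$. Apply \eqref{eq:stat} to $\chi(|D|/\lambda_0)f$ and insert \eqref{eq:exp}. Since $R(\lambda)\lambda\tilde g_\xi=\bF(\lambda\,\cdot)*\tilde g_\xi$, the first term is controlled by Corollary~\ref{cor:sup} with $\alpha=0$. For $\phi\in\cN_k$ with $k=1,2$, Lemma~\ref{lem:mom} gives
$$
\lambda^{1-k}R(\lambda)V\phi=\sum_{|\alpha|=k}(\partial^\alpha\bF)(\lambda\,\cdot)*h_\alpha^\phi.
$$
So Corollary~\ref{cor:sup} controls the second term of \eqref{eq:exp} for $1<p<\infty$, and the third for $1<p<3$. The third term is absent when $\cN_2=\cN_4$. This proves the first claim.

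Now let $\cN_2\ne\cN_4$, and choose $\omega_0$ with $\tilde\varphi^0_{\omega_0}\ne0$. Since $c_\phi=0$ on $\cN_2$, \eqref{eq:cphi} shows that $V\tilde\varphi^0_{\omega_0}\ne0$. Choose $\theta\in L^\infty$, supported in a set where $V$ is bounded, with $\int\theta V\tilde\varphi^0_{\omega_0}\ne0$. Then $\theta V\in L^1\cap L^\infty$. Since $V(e_\xi-R(\lambda)g_\xi)=g_\xi$, formula \eqref{eq:stat} gives
$$
\int\theta V\,W_-f\,dx=(2\pi)^{-3}\int\Theta(\xi)\hat f(\xi)\,d\xi,\qquad\Theta(\xi):=\int\theta g_\xi\,dx,
$$
for all $f\in\cD$ with $\hat f$ supported in $|\xi|<\eps$. By Proposition~\ref{prop:exp}, $|\Theta(\xi)|\gtrsim|\xi|^{-1}$ for small $\xi$ in an open cone around $\omega_0$. Thus $\Theta\notin L^3(\{|\xi|<\eps\})$.

If $W_-$ were bounded on $L^p$ for some $p\ge3$, it would be bounded on $L^3$ by interpolation with $L^2$. The left side above would then be $\int uf\,dx$ for some $u\in L^{3/2}$, and so $\Theta(\xi)=\hat u(-\xi)$ for almost every $|\xi|<\eps$. This contradicts the Hausdorff--Young inequality.
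\end{proof}

\section{High Energy}\label{sec:high}

Away from zero energy the whole range $1<p<\infty$ holds, whatever the spectrum of $H$.

\begin{prop}\label{prop:high}
For all $\lambda_0>0$ and $1<p<\infty$, the operator $W_-\widetilde\chi(|D|/\lambda_0)$ is bounded on $L^p(\R^3)$.
\end{prop}

We begin with large energies, where the Born series converges as in \cite{GY}.

\begin{lemma}\label{lem:born}
Let $1<p<\infty$. If $\Lambda$ is large enough, then $W_-\widetilde\chi(|D|/\Lambda)$ is bounded on $L^p$.
\end{lemma}

\begin{proof}
The function $k(\lambda,y)=\widetilde\chi(2\lambda/\Lambda)\lambda^{-1}\bF(\lambda y)$ equals $R(\lambda,y)$ for $\lambda\ge\Lambda$. By \eqref{eq:Fmult} and Mikhlin's theorem, $\|k(\cdot,y)\|_\cA\le C/\Lambda$. Take $\Lambda>2C\|V\|_1$. For $\lambda\ge\Lambda$, the operator $I+VR(\lambda)$ is then invertible on $L^1$, and
$$
g_\xi(z_0)=V(z_0)\sum_{n\ge0}(-1)^n\int\prod_{j=1}^n\big[k(\lambda,z_{j-1}-z_j)V(z_j)\big]e^{iz_n\cdot\xi}\,dz_1\cdots dz_n.
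$$
Hence $\|\widetilde\chi(\lambda/\Lambda)\lambda^{-1}g_\xi(z)\|_\cA\les|V(z)|$. Apply Lemma~\ref{lem:stat} and Corollary~\ref{cor:sup} with $\alpha=0$.
\end{proof}

The next two lemmas deal with embedded eigenvalues.

\begin{lemma}\label{lem:agmon}
Fix $\lambda>0$. If $g\in L^1$ and $\hat g$ vanishes on the sphere of radius $\lambda$, then for every $N$,
$$
|R(\lambda)g(x)|\les_{N,\lambda}\la x\ra^{-N}\|g\|_1+\int_{|z|>|x|/2}|g(z)|\,dz.
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$ and $|x|\ge1$. Let $\nu=x/|x|$. Let $\zeta\in C^\infty(\R)$ vanish on $(-\infty,0]$ and equal one on $[\frac12,\infty)$. Define
$$
I_\nu(y)=\frac i{2\pi}\int_{S^2}e^{i\omega\cdot y}\zeta(\omega\cdot\nu)\,d\omega.
$$
This function is bounded uniformly in $\nu$, and $I_\nu*g=0$ by hypothesis.

Suppose that $y=x-z$ with $|z|\le|x|/2$. The angle between $y$ and $\nu$ is then at most $\pi/6$. We have $I_\nu(y)=i\int_{-1}^1e^{it|y|}k(t)\,dt$, where $k(t)$ is the mean of $\zeta(\omega\cdot\nu)$ over the circle $\omega\cdot y=t|y|$. The function $k$ equals one for $t\ge\sqrt3/2$, vanishes for $t\le-1/2$, and has derivatives bounded uniformly in $x$ and $z$. Integration by parts gives $I_\nu(y)=e^{i|y|}/|y|+O(|y|^{-N})$.

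Thus $R(1,x-z)-I_\nu(x-z)/8\pi$ is $O(|x|^{-N})$ for $|z|\le|x|/2$, and is bounded for all $z$. Integrating it against $g(z)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:remove}
For each $\lambda_1>0$ there is an augmented potential $\cV$ such that $I+\cV R(\lambda_1)$ is invertible on $L^1$, and $H_0+\cV$ has the same wave operators as $H$.
\end{lemma}

\begin{proof}
Write $R=R(\lambda_1)$. First let $\cV$ be any augmented potential, and suppose that $0\neq g\in L^1$ satisfies $g+\cV Rg=0$. We claim that $\psi=-Rg$ is a rapidly decreasing eigenfunction of $H_0+\cV$ with eigenvalue $\lambda_1^4$. The function $\psi$ is bounded and continuous, and $g=\cV\psi$. So $\int\bar g\,Rg=-\int\psi\,\overline{\cV\psi}$ is real, and \eqref{eq:R} gives
$$
0=\operatorname{Im}\int\bar g\,Rg\,dx=\frac1{32\pi^2\lambda_1}\int_{S^2}|\hat g(\lambda_1\omega)|^2\,d\omega.
$$
Hence Lemma~\ref{lem:agmon} applies. If $|\psi|\les\la x\ra^{-n}$, then $g=\cV\psi\in L^1_{n+1}$, and the lemma gives $|\psi|\les\la x\ra^{-n-1}$. By induction $\psi$ decreases rapidly. Also $(\Delta^2-\lambda_1^4)\psi=-\cV\psi\in H^{-2}$, so $\psi\in H^2$ and the claim follows.

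Next let $\psi$ be an eigenfunction of $H$ with eigenvalue $\lambda_1^4$. Then $V\psi\in L^1$ and
$$
(H_0-\lambda_1^4-i\delta)^{-1}V\psi=-\psi-i\delta(H_0-\lambda_1^4-i\delta)^{-1}\psi.
$$
The last term tends to zero in $L^2$ as $\delta\searrow0$, so $\psi=-RV\psi$. Thus $\psi\mapsto V\psi$ maps the eigenspace injectively into the finite dimensional kernel of $I+VR$. By the claim with $\cV=V$, the eigenspace consists of continuous, rapidly decreasing functions. It has a real basis, since $H$ commutes with complex conjugation.

Let $P$ be the projection onto this eigenspace, and take $\cV=V+P$. The operator $H+P$ equals $\lambda_1^4+1$ on the range of $P$, and equals $H$ on the kernel of $P$. So $\lambda_1^4$ is not one of its eigenvalues. The claim and the Fredholm alternative show that $I+\cV R$ is invertible. Finally $PW_\pm=0$ and $e^{it(H+P)}=(I+(e^{it}-1)P)e^{itH}$, so the wave operators are unchanged.
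\end{proof}

\begin{lemma}\label{lem:mid}
Each $\lambda_1>0$ lies in an open interval $J\subset(0,\infty)$ such that $W_-\eta(|D|)$ is bounded on $L^p$ for all $\eta\in C_c^\infty(J)$ and $1<p<\infty$.
\end{lemma}

\begin{proof}
Take $\cV$ from Lemma~\ref{lem:remove}. Choose $J$, with compact closure in $(0,\infty)$, so that $(I+\cV R(\lambda))^{-1}$ is uniformly bounded on $L^1$ for $\lambda\in J$. Let $A(\lambda)=I+R(\lambda)\cV$, acting on bounded continuous functions. Its inverse is $I-R(\lambda)(I+\cV R(\lambda))^{-1}\cV$. By \eqref{eq:Vsharp}, this inverse is uniformly bounded with respect to each of the norms $\|u\|_\infty$ and $\|\la\cdot\ra^{-1}u\|_\infty$.

Let $R_w(\lambda)=R(\lambda,\cdot-w)$ and $u_w(\lambda)=A(\lambda)^{-1}R_w(\lambda)$. We claim that
\begin{equation}\label{eq:W2}
\|u_w(\cdot)(z)\|_{W^{2,\infty}(J)}\les\la z\ra\la w\ra.
\end{equation}
By \eqref{eq:R}, $|\partial_\lambda^nR(\lambda,x)|\les\la x\ra^{n-1}$ for $\lambda\in J$ and $n=0,1,2$. In particular $\|u_w(\lambda)\|_\infty\les1$. Write $d_\delta u(\lambda)=u(\lambda+\delta)-u(\lambda)$. Taking differences in $Au_w=R_w$, with all arguments in $J$, gives
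\begin{align*}
A(\lambda+\delta)\,d_\delta u_w(\lambda)&=d_\delta R_w(\lambda)-(d_\delta R)(\lambda)\cV u_w(\lambda),\\
A(\lambda+2\delta)\,d_\delta^2u_w(\lambda)&=d_\delta^2R_w(\lambda)-2(d_\delta R)(\lambda+\delta)\cV d_\delta u_w(\lambda)-(d_\delta^2R)(\lambda)\cV u_w(\lambda).
\end{align*}
The first line shows that $\|d_\delta u_w(\lambda)\|_\infty\les|\delta|$. The right side of the second line, evaluated at $z$, is then bounded by a constant times
$$
\delta^2\Big(\la z-w\ra+1+\int\la z-y\ra V^\sharp(y)\,dy\Big)\les\delta^2\la z\ra\la w\ra.
$$
The weighted bound for $A^{-1}$ gives $|d_\delta^2u_w(\lambda)(z)|\les\delta^2\la z\ra\la w\ra$, which proves \eqref{eq:W2}.

Every function in $H^2(\R^3)$ is the Fourier transform of an integrable function. Hence \eqref{eq:W2} implies $\|\eta(\lambda)u_w(\lambda)(z)\|_\cA\les\la z\ra\la w\ra$ for each $\eta\in C_c^\infty(J)$. The function $g_\xi$ of Lemma~\ref{lem:stat} equals $\cV\Psi_\xi$, where
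$$
\Psi_\xi(z)=(A(\lambda)^{-1}e_\xi)(z)=e^{iz\cdot\xi}-\int u_w(\lambda)(z)\,(\cV e_\xi)(w)\,dw.
$$
Since $\|(\cV e_\xi)(w)\|_\cA\le V^\sharp(w)$ and $V^\sharp\in L^1_1$, we obtain $\|\lambda^{-1}\eta(\lambda)\Psi_\xi(z)\|_\cA\les\la z\ra$. Therefore
$$
\|\lambda^{-1}\eta(\lambda)g_\xi(z)\|_\cA\les\la z\ra V^\sharp(z)\in L^1.
$$
Lemma~\ref{lem:stat} and Corollary~\ref{cor:sup} with $\alpha=0$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Take $\Lambda>2\lambda_0$ as in Lemma~\ref{lem:born}. The function $\widetilde\chi(\lambda/\lambda_0)-\widetilde\chi(\lambda/\Lambda)$ has compact support in $(0,\infty)$. By a partition of unity, it is a finite sum of functions $\eta$ to which Lemma~\ref{lem:mid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:zero}, $\cN_2$ is the space of bounded solutions that tend to zero at infinity. The condition in (ii) is therefore $\cN_2=\cN_4$. Both parts now follow from Theorem~\ref{thm:low} and Proposition~\ref{prop:high}.
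\end{proof}

\section{Proof of Proposition~\ref{prop:exp}}\label{sec:exp}

We remove the pole of $R(\lambda)$ at $\lambda=0$ by adding one scalar unknown, and then reduce the equation for $g_\xi$ to a finite system. The reduction plays the role of the Jensen--Nenciu scheme, \cite{JN}, used in \cite{EGT,GG,MWY2}. As in the expansions used in \cite{CSWY1}, all types of threshold behavior are handled at once by rescaling a block matrix.

Choose a continuous weight $\rho\ge1$ such that $\rho(x)\to\infty$ as $|x|\to\infty$ and $\rho V\in L^1_1$. Then
\begin{equation}\label{eq:rho}
\sup_w\frac{\min(1,\eps|w|)}{\rho(w)}\to0\qquad\text{as }\eps\to0.
\end{equation}
Let
$$
X=L^1(\rho\,dx)\oplus\C,\qquad X_\eps=L^1(\rho\,dx;\cA_\eps)\oplus\cA_\eps.
$$
Evaluation at $\xi$ identifies elements of $X_\eps$ with $X$-valued functions on $0<|\xi|<\eps$. For a scalar or $X$-valued function $u$ of $\xi$, we write $u=\cO(\lambda^k)$ if $\lambda^{-k}u$ belongs to $\cA_\eps$ or $X_\eps$ for all small $\eps$. In this section, $u=o(\lambda^k)$ means that in addition the norm of $\lambda^{-k}u$ in that space tends to zero with $\eps$. We use the same notation for $\xi$-dependent operators and functionals on $X$. It then refers to their norms on $X_\eps$, which are required to stay bounded or to tend to zero.

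These symbols multiply in the usual way. A fixed bounded operator on $X$ is $\cO(1)$: since $X$ is an $L^1$ space, this follows from the triangle inequality applied to simple functions.

Let $\widetilde R(\lambda)$ and $\widetilde G$ be the operators with kernels $R(\lambda,z-w)-R(\lambda,w)$ and $G(z-w)-G(w)$. Define operators on $X$ by
\begin{align*}
B(g,c)&=\Big(g+V(\widetilde R(\lambda)g+c),\ \int\bF(\lambda w)g(w)\,dw-\lambda c\Big),\\
B_0(g,c)&=\Big(g+V(\widetilde Gg+c),\ a_0\int g(w)\,dw\Big).
\end{align*}
If $g\in L^1$ solves $(I+VR(\lambda))g=Ve_\xi$, then $u=(g,(R(\lambda)g)(0)-1)$ belongs to $X$ and solves
\begin{equation}\label{eq:Bu}
Bu=r,\qquad r:=\big(V(e_\xi-1),\lambda\big).
\end{equation}
By \eqref{eq:easy}, $r=\cO(\lambda)$. Similarly, if $(I+VR(\lambda))g=0$, then $B(g,(R(\lambda)g)(0))=0$.

\begin{lemma}\label{lem:B}
We have $B=B_0+o(1)$. The operator $B_0-I$ is compact on $X$, and
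$$
\phi\mapsto n_\phi:=(V\phi,-\phi(0))
$$
is an isomorphism from $\cN_1$ onto $\ker B_0$. In particular $\dim\cN_1<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, the kernel of $\widetilde R(\lambda)-\widetilde G$ is $\int_0^1z\cdot(\nabla E)(\lambda(tz-w))\,dt$. By \eqref{eq:Emult}, its norm in $\cA_\eps$ is at most a constant times $|z|\big(\min(1,\eps|z|)+\min(1,\eps|w|)\big)$. Using also \eqref{eq:Fmult}, we find
$$
\|B-B_0\|_{X_\eps\to X_\eps}\les\int\rho(z)|z||V(z)|\min(1,\eps|z|)\,dz+\sup_w\frac{\min(1,\eps|w|)}{\rho(w)}+\eps,
$$
which tends to zero with $\eps$. The function $\widetilde Gg$ vanishes at the origin and has Lipschitz constant at most $\|g\|_1$. So $B_0-I$ is compact, by the Arzel\`a--Ascoli theorem and dominated convergence.

If $\phi\in\cN_1$, Lemma~\ref{lem:zero} gives $\int V\phi=0$ and $\widetilde GV\phi=\phi(0)-\phi$. Thus $B_0n_\phi=0$, and $n_\phi=0$ only if $\phi=0$. Conversely, let $B_0(g,c)=0$ and put $\phi=-\widetilde Gg-c$. Then $g=V\phi$, $c=-\phi(0)$, $\Delta^2\phi=-V\phi$ and $|\phi|\les\la x\ra$. Since $\int g=0$,
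$$
|\phi(x)+c|=\frac1{8\pi}\Big|\int\big(|x-w|-|w|-|x|\big)g(w)\,dw\Big|\le\int\min(|x|,|w|)|V\phi|(w)\,dw.
$$
Lemma~\ref{lem:boot}, applied to $|\phi|/\la x\ra$, shows that $\phi$ is bounded.
\end{proof}

For $\phi\in\cN_1$ define
$$
b_\phi=\lambda^{-1}E(\lambda\,\cdot)*(V\phi),\qquad\gamma_\phi=c_\phi+b_\phi(0),\qquad L_\phi(g,c)=\int\phi g\,dx-\frac{\gamma_\phi}{a_0}\,c.
$$
All three depend on $\lambda$. We also use the moments
$$
\mu_\phi=\int zV\phi\,dz\quad(\phi\in\cN_1),\qquad Q_\phi=\int zz^TV\phi\,dz,\quad\tau_\phi=\tr Q_\phi\quad(\phi\in\cN_2).
$$

\begin{lemma}\label{lem:sizes}
Let $\phi\in\cN_k$ with $1\le k\le4$. Then
$$
Bn_\phi=\cO(\lambda^k),\qquad L_\phi B=o(\lambda^{k-1}),\qquad\gamma_\phi=\lambda^{k-1}\big(\kappa_k(\phi)+o(1)\big),
$$
where $\kappa_k(\phi)$ is a constant. Moreover $\kappa_1(\phi)=c_\phi$, $\kappa_2(\phi)=a_2\tau_\phi$ and $\kappa_3(\phi)=0$.
\end{lemma}

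\begin{proof}
By \eqref{eq:E} and \eqref{eq:cphi}, $\phi+R(\lambda)V\phi=c_\phi+b_\phi$. Together with $\int V\phi=0$, this gives
\begin{align}
Bn_\phi&=\big(V(b_\phi-b_\phi(0)),\ \lambda\gamma_\phi\big),\label{eq:Bn}\\
L_\phi B(g,c)&=\int\Big[b_\phi(w)-b_\phi(0)+\gamma_\phi\Big(1-\frac{\bF(\lambda w)}{a_0}\Big)\Big]g(w)\,dw+\frac{\lambda\gamma_\phi}{a_0}\,c.\label{eq:LB}
\end{align}
Lemma~\ref{lem:mom} yields
\begin{equation}\label{eq:b}
b_\phi(z)=\lambda^{k-1}\sum_{|\alpha|=k}\int(\partial^\alpha E)(\lambda(z-y))h_\alpha^\phi(y)\,dy.
\end{equation}
The statements about $\gamma_\phi$ follow from \eqref{eq:Emult} and dominated convergence. We also get $\|\lambda^{1-k}b_\phi(z)\|_\eps\les1$. The fundamental theorem of calculus in $z$, with \eqref{eq:Emult} for derivatives of order $k+1\le5$, gives
$$
\|\lambda^{-k}(b_\phi(z)-b_\phi(0))\|_\eps\les|z|.
$$
Since $\rho V\in L^1_1$, \eqref{eq:Bn} is therefore $\cO(\lambda^k)$. The last two bounds also imply that $\|\lambda^{1-k}(b_\phi(w)-b_\phi(0))\|_\eps\les\min(1,\eps|w|)$. Hence \eqref{eq:LB} is $o(\lambda^{k-1})$, by \eqref{eq:Fmult} and \eqref{eq:rho}.
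\end{proof}

Since $B_0$ is Fredholm, there are a bounded projection $\Pi$ onto $\ker B_0$ and a bounded operator $Z$ on $X$ with $ZB_0=I-\Pi$. By Lemma~\ref{lem:B} and a Neumann series,
$$
Y:=\big(I+Z(B-B_0)\big)^{-1}Z=\cO(1).
$$
Suppose that $Bu=r$ for some small $\xi$, and write $\Pi u=n_\phi$. Applying $Z$ gives $(I+Z(B-B_0))u=n_\phi+Zr$. As $B_0n_\phi=0$, this means that
\begin{equation}\label{eq:u}
u=n_\phi+Y(r-Bn_\phi).
\end{equation}
Applying $L_\psi B$ to \eqref{eq:u}, we see that $\phi$ solves the finite system
\begin{equation}\label{eq:S}
S(\psi,\phi)=t(\psi)\qquad\text{for all }\psi\in\cN_1,
\end{equation}
where the bilinear form $S$ and the linear form $t$ are
$$
S(\psi,\phi)=L_\psi Bn_\phi-L_\psi BYBn_\phi,\qquad t(\psi)=L_\psi r-L_\psi BYr.
$$
The same derivation applies with $r$ and $t$ replaced by zero.

\begin{lemma}\label{lem:S}
Let $\psi\in\cN_j$ and $\phi\in\cN_k$, with $j+k\le5$. Then
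$$
S(\psi,\phi)=\lambda^{j+k-1}\big(s_{jk}(\psi,\phi)+o(1)\big),\qquad t(\psi)=\lambda^j\big(t_j(\psi,\omega)+o(1)\big),
$$
where the bilinear forms $s_{jk}$ do not depend on $\xi$, and
$$
t_j(\psi,\omega)=\frac{i^j}{j!}\int(\omega\cdot z)^jV\psi\,dz-\frac{\kappa_j(\psi)}{a_0}.
$$
Furthermore
\begin{align*}
s_{11}(\psi,\phi)&=-2a_2\,\mu_\psi\cdot\mu_\phi-a_0^{-1}c_\psi c_\phi,\\
s_{12}(\psi,\phi)&=s_{21}(\phi,\psi)=-a_0^{-1}a_2\,c_\psi\tau_\phi,\\
s_{22}(\psi,\phi)&=a_4\big(2\tau_\psi\tau_\phi+4\tr(Q_\psi Q_\phi)\big)-a_0^{-1}a_2^2\,\tau_\psi\tau_\phi,\\
s_{31}(\psi,\phi)&=-4a_4\,\mu_\phi\cdot\int|z|^2z\,V\psi\,dz,
\end{align*}
and $s_{32}(\psi,\phi)=\int\psi\phi\,dx$ when both $\psi$ and $\phi$ lie in $\cN_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sizes}, $L_\psi BYBn_\phi=o(\lambda^{j+k-1})$ and $L_\psi BYr=o(\lambda^j)$. By \eqref{eq:Bu}, \eqref{eq:Bn} and $\int V\psi=0$, the remaining terms are
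$$
L_\psi Bn_\phi=\int V\psi\,b_\phi\,dz-\frac{\lambda\gamma_\psi\gamma_\phi}{a_0},\qquad L_\psi r=\int V\psi\,e_\xi\,dz-\frac{\lambda\gamma_\psi}{a_0}.
$$
Lemma~\ref{lem:mom} gives $\int V\psi\,e_\xi=\lambda^j\sum_{|\alpha|=j}(-i\omega)^\alpha\int h_\alpha^\psi e_\xi$. The claim for $t$ follows from \eqref{eq:easy} and dominated convergence.

Lemma~\ref{lem:mom} and \eqref{eq:b} also give
\begin{equation}\label{eq:double}
\lambda^{1-j-k}\int V\psi\,b_\phi=(-1)^j\sum_{|\alpha'|=j,\,|\alpha|=k}\iint h_{\alpha'}^\psi(z)(\partial^{\alpha+\alpha'}E)(\lambda(z-y))h_\alpha^\phi(y)\,dy\,dz.
\end{equation}
By \eqref{eq:Emult} and dominated convergence, this equals $\ell+o(1)$ for a constant $\ell$. So the claim for $S$ holds with $s_{jk}=\ell-\kappa_j(\psi)\kappa_k(\phi)/a_0$.

If $j+k\le4$, then $a_{j+k}|z-w|^{j+k}$ is a polynomial. In this case $\ell$ is the integral of $V\psi(z)V\phi(w)$ against the part of that polynomial of degree $j$ in $z$ and degree $k$ in $w$. That part is zero when $j+k=3$. For $(j,k)=(1,1)$, $(2,2)$ and $(3,1)$ it is, respectively,
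$$
-2a_2\,z\cdot w,\qquad a_4\big(2|z|^2|w|^2+4(z\cdot w)^2\big),\qquad-4a_4|z|^2z\cdot w.
$$
This proves the displayed formulas.

Finally let $\psi,\phi\in\cN_3\subset L^2$ and $(j,k)=(3,2)$. Then $s_{32}=\ell$, since $\kappa_3=0$. Formula \eqref{eq:double} remains valid on the ray $\arg\lambda=\pi/4$ if we put $b_\phi=(R(\lambda,\cdot)-G)*(V\phi)$ and read the kernel as $\lambda^{-4}\partial^{\alpha+\alpha'}(R(\lambda,\cdot)-G)(z-y)$. This kernel is still uniformly bounded, and it has the same pointwise limit as $\lambda\to0$. So we may compute $\ell$ along the ray, where $R(\lambda)=(\Delta^2+|\lambda|^4)^{-1}$. There $b_\phi=\phi-R(\lambda)\Delta^2\phi=-\lambda^4R(\lambda)\phi$. By the spectral theorem,
$$
\lambda^{-4}\int V\psi\,b_\phi=-\int\phi\,R(\lambda)V\psi=\int\phi\,\Delta^2(\Delta^2+|\lambda|^4)^{-1}\psi\longrightarrow\int\phi\psi.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
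Choose subspaces invariant under complex conjugation with
$$
\cN_1=\cE_1\oplus\cN_2,\qquad\cN_2=\cE_2\oplus\cN_3,\qquad\cE_3=\cN_3.
$$
By Lemma~\ref{lem:zero}, the map $\phi\mapsto(c_\phi,\mu_\phi)$ is injective on $\cE_1$. The map $\phi\mapsto Q_\phi$ is injective on $\cE_2$ and vanishes on $\cE_3$.

Write the unknown in \eqref{eq:S} as $\phi=\varphi+\lambda^{-1}\tilde\varphi$, with $\varphi\in\cE_1$ and $\tilde\varphi\in\cN_2$. Divide the equations with $\psi\in\cE_j$ by $\lambda^j$. By Lemma~\ref{lem:S}, the result is a square linear system whose matrix and right side differ by $o(1)$ from those of
\begin{equation}\label{eq:limit}
s_{j1}(\psi,\varphi)+s_{j2}(\psi,\tilde\varphi)=t_j(\psi,\omega),\qquad\psi\in\cE_j,\quad j=1,2,3.
\end{equation}

We check that the constant matrix of \eqref{eq:limit} is invertible. Let $(\varphi,\tilde\varphi)$ solve the homogeneous system, and write $\tilde\varphi=\varphi_2+\varphi_3$ with $\varphi_j\in\cE_j$. Add the equation with $j=1$, $\psi=\bar\varphi$ to the equation with $j=2$, $\psi=i\bar\varphi_2$. Neither involves $\varphi_3$. By \eqref{eq:a} we have $ia_2=\bar a_2$, and the sum is
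$$
-(1-i)\Big[\frac{|\mu_\varphi|^2}{24\pi}+\frac{|\tau_{\varphi_2}|^2+2\tr(\overline{Q}_{\varphi_2}Q_{\varphi_2})}{480\pi}+4\pi\,|c_\varphi+a_2\tau_{\varphi_2}|^2\Big]=0.
$$
Since $Q_{\varphi_2}$ is symmetric, each term in the bracket is nonnegative. Hence $\varphi_2=0$ and $\varphi=0$. The equation with $j=3$, $\psi=\bar\varphi_3$ now reads $\|\varphi_3\|_2^2=0$.

It follows that $S$ is nondegenerate for small $\lambda$. By \eqref{eq:u} and \eqref{eq:S} with zero right side, $B$ is then injective. So $I+VR(\lambda)$ is injective on $L^1$, and is invertible by the Fredholm alternative. Thus $g_\xi$ exists, and it is the first component of \eqref{eq:u}. A Neumann series in the algebra of matrices over $\cA_\eps$ gives
$$
\varphi=\varphi^0_\omega+o(1),\qquad\tilde\varphi=\tilde\varphi^0_\omega+o(1),
$$
where $(\varphi^0_\omega,\tilde\varphi^0_\omega)$ is the solution of \eqref{eq:limit}. This solution is a polynomial in $\omega$, so the coefficients of $\varphi$ and $\tilde\varphi$ lie in $\cA_\eps$. By Lemma~\ref{lem:sizes}, $Bn_\phi=Bn_\varphi+\lambda^{-1}Bn_{\tilde\varphi}=\cO(\lambda)$. Hence $u=n_\phi+\cO(\lambda)$, which proves \eqref{eq:exp}.

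To prove (a), let $\cN_2=\cN_4$. For $\psi$ in this space, Lemma~\ref{lem:S} with $(j,k)=(4,1)$ gives
$$
S(\psi,\lambda^{-1}\tilde\varphi)=t(\psi)-S(\psi,\varphi)=\cO(\lambda^4).
$$
On the same space, $\lambda^{-4}S$ differs by $o(1)$ from the nondegenerate form $\int\psi\phi$. Therefore $\lambda^{-1}\tilde\varphi=\cO(1)$, and the third term of \eqref{eq:exp} can be included in the second.

For (b), it remains to show that $\cN_2=\cN_4$ if $\tilde\varphi^0_\omega=0$ for all $\omega$. In that case the equations \eqref{eq:limit} with $j=1$ become
$$
\frac{\mu_\psi\cdot\mu_{\varphi^0_\omega}}{24\pi}+4\pi c_\psi c_{\varphi^0_\omega}=4\pi c_\psi+\frac{1-i}2\,\omega\cdot\mu_\psi,\qquad\psi\in\cE_1.
$$
The form on the left is real and positive definite on the real elements of $\cE_1$. Hence $\varphi^0_\omega=\varphi'+(1-i)\varphi''_\omega$, where $\varphi'$ is real and independent of $\omega$, and $\varphi''_\omega$ is real and linear in $\omega$.

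For real $\psi\in\cE_2$, the part of \eqref{eq:limit} that is even in $\omega$ reads
$$
\tfrac12\,\omega\cdot Q_\psi\omega=\frac{a_2}{a_0}\tau_\psi(c_{\varphi'}-1).
$$
The left side is real. The right side is purely imaginary, since $a_2/a_0=-i/6$. So $Q_\psi=0$, and we conclude that $\cE_2=\{0\}$. For real $\psi\in\cE_3$, the part of \eqref{eq:limit} that is odd in $\omega$ reads
$$
4a_4(1-i)\,\mu_{\varphi''_\omega}\cdot\int|z|^2z\,V\psi\,dz=\frac i6\int(\omega\cdot z)^3V\psi\,dz.
$$
Again the left side is real and the right side is purely imaginary. So the third moments of $V\psi$ vanish, and $\psi\in\cN_4$ by Lemma~\ref{lem:zero}. Thus $\cN_2=\cN_3=\cN_4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section $V=\la x\ra^{-\beta}$ with $1<\beta<4$. This potential is short range, so the wave operators exist and are complete, \cite{Agmon}.

\begin{lemma}\label{lem:reg}
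Zero is regular, and $H$ has no eigenvalues.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded solution of $H\psi=0$. It is smooth, and we may take it to be real. Put $\zeta(x)=\chi(|x|/L)$, $a=\|\zeta^2\Delta\psi\|_2$ and $b=L^{-2}\|\psi\|_{L^2(|x|\le2L)}$. The identity
$$
\int\zeta^2|\nabla\psi|^2=-\int\zeta^2\psi\Delta\psi+\frac12\int\psi^2\Delta(\zeta^2)
$$
gives $L^{-2}\|\zeta\nabla\psi\|_2^2\les ab+b^2$. Testing the equation against $\zeta^4\psi$ then gives
$$
a^2+\int V\zeta^4\psi^2\les a\big(L^{-1}\|\zeta\nabla\psi\|_2+b\big)\les a^{3/2}b^{1/2}+ab.
$$
By Young's inequality, $\int V\zeta^4\psi^2\les b^2\les L^{-1}$. Letting $L\to\infty$ shows that $\psi=0$.

Since $V>0$, there are no eigenvalues in $(-\infty,0]$. It is proved in \cite{FSWY} that $\Delta^2+V$ has no positive eigenvalues when $V$ is bounded, $C^1$ and satisfies $x\cdot\nabla V\le0$, as is the case here.
\end{proof}

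We next show that, far from the origin and at a suitable low frequency, $W_+$ looks like an oscillatory Fourier multiplier. Let $\mathbf e=(1,0,0)$, $U(y)=|\mathbf e+y|^{-\beta}$ and $v(\xi)=4|\xi|^2\xi$. For $\xi_1>0$ and $\tau\ge0$, define
$$
\theta_\tau(\xi)=\int_\tau^\infty U(\sigma v(\xi))\,d\sigma.
$$
On compact subsets of $\{\xi_1>0\}$, these functions and all their $\xi$-derivatives are bounded uniformly in $\tau$, and they tend to zero as $\tau\to\infty$. The function $\theta_0$ is positive and homogeneous of degree $-3$.

\begin{lemma}\label{lem:limit}
Let $1\le p\le\infty$, and suppose that $\|W_+f\|_p\le C\|f\|_p$ on $L^2\cap L^p$. Then $\|e^{i\theta_0(D)}f\|_p\le C\|f\|_p$ whenever $\hat f\in C_c^\infty(\{\xi_1>0\})$.
\end{lemma}

\begin{proof}
For $L>1$ put $s=L^{(\beta-1)/3}$ and $h=s/L=L^{(\beta-4)/3}$. Since $\beta<4$, we have $h\to0$ as $L\to\infty$. The substitution $f\mapsto f(L\mathbf e+s\,\cdot)$ conjugates $s^4H_0$ to $H_0$, and conjugates $s^4H$ to
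$$
H_h=\Delta^2+hU_h(hx),\qquad U_h(y)=(L^{-2}+|\mathbf e+y|^2)^{-\beta/2}.
$$
The wave operator $W_+^h$ of $H_h$ therefore satisfies the same $L^p$ bound as $W_+$. It suffices to prove that $W_+^hf\to e^{i\theta_0(D)}f$ in $L^2$, since we may then pass to an almost everywhere convergent subsequence.

Let $u_\tau=e^{-i\tau H_0/h}e^{i\theta_\tau(D)}f$. The function $e^{i\tau H_h/h}u_\tau$ equals $e^{i\theta_0(D)}f$ at $\tau=0$, and tends to $W_+^hf$ as $\tau\to\infty$. Differentiating it in $\tau$ gives
\begin{equation}\label{eq:cook}
\|W_+^hf-e^{i\theta_0(D)}f\|_2\le\int_0^\infty\big\|\big[U_h(hx)-U(\tau v(D))\big]u_\tau\big\|_2\,d\tau.
\end{equation}
Choose $c>0$ with $v_1(\xi)\ge2c$ on $\operatorname{supp}\hat f$, and let $\Omega_\tau=\{x:hx_1\ge c\tau-\frac14\}$. For $x\notin\Omega_\tau$, the $\xi_1$-derivative of the phase $x_1\xi_1-\tau|\xi|^4/h$ has size $\gtrsim|x_1|+\la\tau\ra/h$, and its higher derivatives are $O(\tau/h)$. Integration by parts in $\xi_1$, and Plancherel's theorem in the other two variables, give
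$$
\|u_\tau\|_{L^2(\R^3\setminus\Omega_\tau)}\les_Nh^N\la\tau\ra^{-N}.
$$
We have $U_h\le L^\beta$, which is a fixed power of $1/h$. So the complement of $\Omega_\tau$ contributes $O(h)$ to \eqref{eq:cook}. On $\Omega_\tau$ we have $U_h(hx)\les\la\tau\ra^{-\beta}$, and on $\operatorname{supp}\hat f$ we have $U(\tau v(\xi))\les\la\tau\ra^{-\beta}$. Thus the integrand in \eqref{eq:cook} is $O(\la\tau\ra^{-\beta})$, uniformly in $h$. It remains to show that it tends to zero for each fixed $\tau$.

Let $\widetilde U$ be a continuous function, vanishing at infinity, that equals $U$ on $\{y_1\ge-\frac14\}$. On this half-space $U_h\to\widetilde U$ uniformly. So it is enough to prove that
$$
e^{i\tau H_0/h}\,\widetilde U(hx)\,e^{-i\tau H_0/h}\to\widetilde U(\tau v(D))\quad\text{strongly as }h\to0.
$$
With $e^{i\eta\cdot y}$ in place of $\widetilde U(y)$, the left side is $e^{ih\eta\cdot x}e^{i\tau(|D+h\eta|^4-|D|^4)/h}$, which converges strongly to $e^{i\tau\eta\cdot v(D)}$. The statement follows for Schwartz functions by Fourier inversion, and for $\widetilde U$ by uniform approximation.
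\end{proof}

The final step is a classical argument of H\"ormander, \cite{Hor}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In view of Lemma~\ref{lem:reg}, we need only show that $p=2$ if $W_+$ is bounded on $L^p$. By Lemma~\ref{lem:limit}, dilation and the homogeneity of $\theta_0$, we have $\|e^{iA\theta_0(D)}f\|_p\le C\|f\|_p$ for all $A>0$ and $\hat f\in C_c^\infty(\{\xi_1>0\})$.

Fix $t>0$ and $u$ with $\hat u\in C_c^\infty$. For large $N$, take $A=tN^2$ and $\hat f(\xi)=\hat u(N(\xi-\mathbf e))$. After a modulation, a dilation and a translation, the bound becomes $\|m_N(D)u\|_p\le C\|u\|_p$, where
$$
m_N(\eta)=\exp\Big(itN^2\big[\theta_0(\mathbf e+\eta/N)-\theta_0(\mathbf e)-\nabla\theta_0(\mathbf e)\cdot\eta/N\big]\Big).
$$
Letting $N\to\infty$, we obtain
$$
\|e^{itq(D)}u\|_p\le C\|u\|_p,\qquad q(\eta)=\tfrac12\,\eta\cdot\nabla^2\theta_0(\mathbf e)\eta.
$$
This extends to all Schwartz functions $u$ by density, and to $t<0$ by complex conjugation. Hence $C^{-1}\|u\|_p\le\|e^{itq(D)}u\|_p\le C\|u\|_p$ for all $t$.

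By homogeneity, $\partial_1^2\theta_0(\mathbf e)=12\,\theta_0(\mathbf e)>0$. So the real quadratic form $q$ has rank $n\ge1$. For $u=e^{-|x|^2}$, computing in coordinates that diagonalize $q$ gives $\|e^{itq(D)}u\|_p\approx t^{n(1/p-1/2)}$ as $t\to\infty$. Therefore $p=2$.
\end{proof}

\end{document}
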